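\documentclass[twoside,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Def}{Definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\comp}{\mathsf{c}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Minimax Rate for Estimating\\ the Volume of a Set with Smooth Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arias-Castro, Pateiro-L\'opez and Rodr\'iguez-Casal showed that the volume of a set in $\bbR^d$ satisfying a two-sided rolling ball condition can be estimated from $n$ uniform points at the rate $n^{-(d+3)/(2d+2)}$, and no faster. We give short, self-contained proofs of both bounds. For the lower bound we use a prior whose posterior is exactly uniform. For the upper bound we show that a point belongs to the sample $\alpha$-convex hull as soon as $2^d$ explicit boxes around it are occupied. The bounds hold for every $d$ and $n$, with constants that depend only on $d$.
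\end{abstract}

\section{Introduction}

Let $S\subset\bbR^d$ be a nonempty compact set that is the closure of its interior, and let $\cX_n=\{X_1,\dots,X_n\}$ be independent uniform points in $S$. The task is to estimate the Lebesgue measure $\mu(S)$. \cite{APR} found the minimax rate for this problem when, for some $r>0$,
\begin{equation}\label{rolling}
\text{the $r$-rolling condition holds for $S$ and for its complement $S^\comp$.}
\end{equation}

\begin{Def}
The $r$-rolling condition holds for a set $F$ if each point of $\partial F$ lies on the boundary of an open ball of radius $r$ disjoint from $F$.
\end{Def}

Their result consists of a lower bound and a matching upper bound, and we reprove both. All references to their paper are to the arXiv version, whose theorem numbers we keep. We write $B(x,t)$ for the open ball with center $x$ and radius $t$, and $\E_S$ for expectation under uniform sampling from $S$. The constants $c_d$ and $C_d$, and those implied by $\asymp$ and $\gtrsim$, are positive and depend only on $d$.

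\subsection{Lower bound}

\begin{thm}\label{thm:lower}
Suppose $\delta>4r$, and let $\cC_r(\delta)$ consist of the convex sets that satisfy \eqref{rolling} and have diameter at most $\delta$. For all $n\ge1$ and every measurable $\varphi:\bbR^{dn}\to\bbR$,
\[
\sup_{S\in\cC_r(\delta)}\E_S\big|\varphi(\cX_n)-\mu(S)\big|\ \ge\ c_d\,\delta^d\,n^{-(d+3)/(2d+2)}.
\]
\end{thm}

The original statement has $C\delta^2$, with $C$ a numerical constant, in place of $c_d\delta^d$. That factor needs correcting. By dilation, the minimax risk for fixed $r/\delta$ is proportional to $\delta^d$, so the power $2$ is right only in the plane. The constant must also depend on $d$, because the risk of $\varphi=0$ is at most the volume of a ball of diameter $\delta$. For given $d$ and $\delta$ the two statements say the same thing.

The idea of the proof is to give a candidate set $S$ prior weight proportional to $\mu(S)^n$. This cancels the normalization of the likelihood, and the Bayes risk reduces to the mean absolute deviation of a binomial variable.

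\subsection{The estimator}

\begin{Def}
The $\alpha$-convex hull $C_\alpha(F)$ of a set $F$ is what remains of $\bbR^d$ after removing every open ball of radius $\alpha$ that misses $F$.
\end{Def}

The estimator of \cite{APR} divides the sample, independently of the observed values, into parts $\cX_n'$ and $\cX_n''$ with $m$ and $n-m$ points. It is given by
\begin{equation}\label{V-hat}
\hat S=C_\alpha(\cX_n'),\qquad
\hat p=\frac{\#(\cX_n''\setminus\hat S)}{n-m},\qquad
\hat V=\frac{\mu(\hat S)}{(1-\hat p)\vee 1/2}.
\end{equation}

\begin{thm}\label{thm:upper}
Let $S$ satisfy \eqref{rolling}, and let $0<\alpha\le r$ and $0<\beta<1/2$. Whenever $\beta\le m/n\le1-\beta$,
\[
\E_S\big|\hat V-\mu(S)\big|\ \le\ C_d\,\mu(S)\left(\frac{\mu(S)}{\beta\,\alpha^d\,n}\right)^{(d+3)/(2d+2)}.
\]
\end{thm}

This is the original upper bound with its constant made explicit. It is uniform over sets of diameter at most $\delta$, convex or not, since these have $\mu(S)\le\delta^d$.

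The main step is to bound the probability that the hull misses a given point $x$ at depth $t\le\alpha$ in $S$. We place one box in each orthant around $x$, of size about $t$ in the normal direction and $\sqrt{\alpha t}$ in the others. The inequality $\|y\|_1\ge\|y\|$ then shows that any ball of radius $\alpha$ containing $x$ contains the box in the orthant of its center.

\subsection{Related work}

The lower bound of \cite{APR} uses a ball with many small dents, following \cite{MT}. Perturbations of a boundary by smooth bumps are also standard \citep{KT}, and \cite{Gayraud} obtained the same rate for convex sets. We keep the dented ball. The original proof continues with Le Cam's method, the second moment of a likelihood ratio, and Hoeffding's comparison of hypergeometric and binomial laws. The weighted prior replaces these three steps. Writing the dented ball as a sublevel set also reduces its convexity and both rolling conditions to one Taylor expansion.

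The upper bound rests on the expected volume missed by the hull. The method of unavoidable families for bounding this volume is due to \cite{Pateiro} and \cite{PR}, and we use it too. The families of \cite{APR} are made of cones and sectors of spherical caps. They are built separately for points near and far from the boundary, for two ranges of directions, and for $d=1$, $d=2$ and $d\ge3$, with details deferred to \cite{Pateiro}. Lemma~\ref{lem:boxes} below covers all these cases at once. We also do without the deviation inequality of \cite{RC} and without Bernstein's inequality.

Orthants are a classical tool for random convex hulls \citep{BKST,HarPeled}, and the proportions of our boxes are those of the caps in \cite{BL}. Of our two auxiliary lemmas, Lemma~\ref{lem:roll} is well known \citep{Walther} and Lemma~\ref{lem:layer} is a special case of an inequality of \cite{Kneser} for parallel sets; see also \cite{Stacho}. We include their proofs.

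Estimators that avoid splitting the sample were developed in a Poisson model by \cite{BR} for convex sets and by \cite{Baldin} for more general classes. For the bounds that concern us here, those papers rely on \cite{Gayraud} and \cite{Pateiro}. To our knowledge, neither the weighted prior nor the boxes have been used for this problem before.

\subsection{Content}

Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:upper} states a bound on the missed volume and deduces Theorem~\ref{thm:upper} from it. Section~\ref{sec:discussion} has two brief comments. The bound on the missed volume is proved in the Appendix.

\section{Minimax lower bound}\label{sec:lower}

A dilation by $2/\delta$ multiplies all volumes by $(2/\delta)^d$, so we may take $\delta=2$ and $r<1/2$.

\paragraph{The sets}
Fix a smooth radial function $\psi:\bbR^d\to[0,1]$ that has compact support in $B(0,1)$, equals a constant $\kappa>0$ on $B(0,1/2)$, and has Hessian of operator norm at most $1$. A small multiple of a radial cutoff function will do. For $0<\eps\le1/2$, let $u_1,\dots,u_M$ be a maximal family of unit vectors at mutual distances at least $2\eps$. The balls $B(u_j,\eps)$ are disjoint. The balls $B(u_j,2\eps)$ cover the unit sphere, so $M\gtrsim\eps^{-(d-1)}$. For $\omega\subset\{1,\dots,M\}$, put
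\[
f_\omega(x)=\|x\|^2+\sum_{j\in\omega}\eps^2\,\psi\Big(\frac{x-u_j}{\eps}\Big),
\qquad S_\omega=\{x: f_\omega(x)\le1\}.
\]

We check that $S_\omega\in\cC_r(2)$. The bumps have disjoint supports, so all eigenvalues of the Hessian of $f_\omega$ lie in $[1,3]$. Hence $S_\omega$ is compact and convex. It contains $B(0,1/2)$, where the bumps vanish, and lies in the closed unit ball $B_0$. Let $p\in\partial S_\omega$ and $g=\nabla f_\omega(p)$. By Taylor's formula,
\[
\ip{g}{x-p}+\tfrac12\|x-p\|^2\ \le\ f_\omega(x)-1\ \le\ \ip{g}{x-p}+\tfrac32\|x-p\|^2 .
\]
At $x=0$ the left inequality gives $\ip{g}{p}\ge1+\frac12\|p\|^2\ge\frac32\|p\|$, so $\|g\|\ge3/2$. It also shows that the half-space $\{x:\ip{g}{x-p}>0\}$ misses $S_\omega$. The right inequality shows that $S_\omega$ contains $B(p-g/3,\|g\|/3)$, a ball of radius at least $1/2$ with $p$ on its boundary. Thus \eqref{rolling} holds.

The dents $D_j=B_0\setminus S_{\{j\}}\subset B(u_j,\eps)$ are disjoint. They have a common volume $\eta$ because $\psi$ is radial, and
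\[
S_\omega=B_0\setminus\bigcup_{j\in\omega}D_j,\qquad \mu(S_\omega)=\mu(B_0)-\eta\,|\omega|.
\]
Write $x=sv$ with $0\le s\le1$ and $\|v\|=1$. If $x\in D_j$, then $s>1-\eps^2$ and $\|v-u_j\|<2\eps$. If $s>1-\kappa\eps^2/2$ and $\|v-u_j\|<\eps/4$, then $\|x-u_j\|<\eps/2$ and $s^2+\kappa\eps^2>1$, so $x\in D_j$. Polar coordinates therefore give $\eta\asymp\eps^2\cdot\eps^{d-1}=\eps^{d+1}$. We take $\eps=c\,n^{-1/(d+1)}$, with $c\in(0,1/2]$ depending only on $d$ and so small that
\begin{equation}\label{small}
2n\eta\le\mu(B(0,1/2))\le\mu(S_\omega)\quad\text{for all }\omega.
\end{equation}

\paragraph{The prior}
Draw $\omega$ with probability proportional to $\mu(S_\omega)^n$, and then draw $\cX_n$ uniformly from $S_\omega$. The joint density of $(\omega,X_1,\dots,X_n)$ is constant on the set where all the points lie in $S_\omega$, and is zero elsewhere. So, given the sample, $\omega$ is a \emph{uniformly random subset} of $\{j:D_j\cap\cX_n=\emptyset\}$. If $K$ is the number of these empty dents, then conditionally $|\omega|\sim\Bin(K,1/2)$.

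For fixed $K\ge1$, the variable $Y=|\omega|-K/2$ is symmetric, with $\E Y^2=K/4$ and $\E Y^4\le3K^2/16$. Symmetry and H\"older's inequality give, for every real $a$,
\[
\E|Y-a|\ \ge\ \E|Y|\ \ge\ \frac{(\E Y^2)^{3/2}}{(\E Y^4)^{1/2}}\ \ge\ \sqrt{K/12}\ \ge\ \frac{K}{\sqrt{12M}}.
\]
The resulting bound is trivial for $K=0$. Next, $M-K$ is at most the number of sample points in $\bigcup_jD_j$. Given $\omega$, this number has mean at most $nM\eta/\mu(S_\omega)\le M/2$ by \eqref{small}. Hence $\E K\ge M/2$, and
\[
\max_\omega\E_{S_\omega}\big|\varphi(\cX_n)-\mu(S_\omega)\big|
\ \ge\ \E\big|\varphi(\cX_n)-\mu(S_\omega)\big|
\ \ge\ \frac{\eta\,\E K}{\sqrt{12M}}
\ \ge\ \frac{\eta\sqrt M}{7}.
\]
Since $\eta\sqrt M\gtrsim\eps^{(d+3)/2}\asymp n^{-(d+3)/(2d+2)}$, Theorem~\ref{thm:lower} follows. \qed

\section{Performance analysis for the estimator}\label{sec:upper}

We need the following bounds on the volume missed by the hull. They are proved in the Appendix, and they allow non-uniform sampling at no extra cost.

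\begin{thm}\label{thm:hull}
Let $S$ satisfy \eqref{rolling} and let $0<\alpha\le r$. Let $\cX_n$ be an IID sample from a distribution on $S$ that gives each Borel set $U\subset S$ probability at least $b\,\mu(U)$, where $b>0$. Then $C_\alpha(\cX_n)\subset S$. Moreover, with $N=b\,n\,(\alpha/(4d))^d$, the missed fraction $\tilde p=\mu(S\setminus C_\alpha(\cX_n))/\mu(S)$ satisfies
\begin{align}
\E\tilde p&\le2^d\Big(e^{-N}+\frac{d\alpha}{r}\,N^{-2/(d+1)}\Big),\label{hull1}\\
\E\big(\tilde p-\tfrac12\big)_+&\le2^d\exp\big(-(2d)^{-(d+1)/2}N\big).\label{hull2}
\end{align}
\end{thm}

\begin{rem}
If $\alpha=\alpha_n$ and $n\alpha_n^d/\log n\to\infty$, then $e^{-N}=o(1/n)$, and \eqref{hull1} is $O\big(\alpha_n^{-(d-1)/(d+1)}n^{-2/(d+1)}\big)$. This is Theorem~3 of \cite{APR}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $V=\mu(S)$ and $\tilde p=\mu(S\setminus\hat S)/V$. Since $\hat S\subset S$, we have $\hat V=V(1-\tilde p)/(1-(\hat p\wedge\frac12))$. Therefore
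\[
|\hat V-V|\ \le\ 2V\,\big|(\hat p\wedge\tfrac12)-\tilde p\big|
\ \le\ 2V\Big(|\hat p-\tilde p|+\big(\tilde p-\tfrac12\big)_+\Big).
\]
Given $\cX_n'$, the count $(n-m)\hat p$ is $\Bin(n-m,\tilde p)$. So $\E(\hat p-\tilde p)^2\le\E\tilde p/(n-m)$, and
\begin{equation}\label{risk}
\E_S|\hat V-V|\ \le\ 2V\left(\sqrt{\frac{\E\tilde p}{n-m}}+\E\big(\tilde p-\tfrac12\big)_+\right).
\end{equation}

Let $N_0=\beta n(\alpha/(4d))^d/V$. Theorem~\ref{thm:hull} applies to $\cX_n'$ with $b=1/V$ and $N\ge N_0$. Also $n-m\ge\beta n\ge N_0$, because $S$ contains a ball of radius $\alpha$ and hence a cube of side $\alpha/(4d)$. Recall that $e^{-s}\le s^{-q}$ for $s>0$ and $0<q\le1$. Taking $q=2/(d+1)$ in \eqref{hull1} gives $\E\tilde p\le2^d(d+1)N_0^{-2/(d+1)}$. Taking $q=\frac12+\frac1{d+1}=\frac{d+3}{2d+2}$ in \eqref{hull2}, we find that both terms in parentheses in \eqref{risk} are at most $C_dN_0^{-(d+3)/(2d+2)}$.
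\end{proof}

\section{Discussion}\label{sec:discussion}

\noindent{\em Choice of parameters.}
Theorem~\ref{thm:upper} is non-asymptotic, so $\alpha$ and $\beta$ may vary with $n$. As in the original result, $\alpha$ must not exceed $r$ and must not depend on the sample.

\medskip\noindent{\em Squared loss.}
Squaring the first display in the proof of Theorem~\ref{thm:upper}, and using $(\tilde p-\frac12)_+^2\le(\tilde p-\frac12)_+$, gives the same bound for the root mean squared error, with a different $C_d$. By Theorem~\ref{thm:lower} and Jensen's inequality, the rate is minimax for that loss too.

\appendix
\section{Appendix: additional proofs}

\subsection{Rolling a ball inside the set}

Throughout, $S$ is nonempty and compact and satisfies \eqref{rolling}.

\begin{lem}\label{lem:roll}
Every $x\notin\partial S$ lies in an open ball of radius $r$ that is contained in $S$ or in $S^\comp$.
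\end{lem}

\begin{proof}
Let $p$ be a point of $\partial S$ nearest to $x$, and let $t=\|x-p\|$. The ball $B(x,t)$ misses $\partial S$, so it is contained in $S$ or in $S^\comp$. If $t\ge r$, take $B(x,r)$. Otherwise, let $B$ and $B'$ be rolling balls at $p$, with $B$ on the same side as $x$ and $B'$ on the other side. Both $B$ and $B(x,t)$ are disjoint from $B'$ and touch it at $p$. Their centers therefore lie on the same ray from $p$, at distances $r$ and $t<r$. Hence $x\in B$.
\end{proof}

Let $A=\{a:B(a,r)\subset S\}$, which is a compact set. By Lemma~\ref{lem:roll} for interior points, and by \eqref{rolling} for boundary points,
\[
S=\{x:\dist(x,A)\le r\}.
\]
We define the depth of $x\in S$ as $\rho(x)=r-\dist(x,A)\in[0,r]$.

\begin{lem}\label{lem:layer}
For $0<t<r$, we have $\mu\{x\in S:\rho(x)<t\}\le(d/r)\,t\,\mu(S)$.
\end{lem}

\begin{proof}
For $x\in S$, choose a point $\pi(x)\in A$ nearest to $x$. Adding the inequalities $\|x-\pi(x)\|^2\le\|x-\pi(y)\|^2$ and $\|y-\pi(y)\|^2\le\|y-\pi(x)\|^2$ gives $\ip{\pi(x)-\pi(y)}{x-y}\ge0$. Let $\lambda=1-t/r$ and $T(x)=\lambda x+(1-\lambda)\pi(x)$. Then $\ip{T(x)-T(y)}{x-y}\ge\lambda\|x-y\|^2$, so $T$ has a $(1/\lambda)$-Lipschitz inverse from $T(S)$ onto $S$. Also $\|T(x)-\pi(x)\|\le\lambda r=r-t$, so $T(S)\subset\{x\in S:\rho(x)\ge t\}$. An $L$-Lipschitz map multiplies Lebesgue outer measure by at most $L^d$. Hence
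\[
\mu\{x\in S:\rho(x)\ge t\}\ \ge\ \lambda^d\mu(S)\ \ge\ \big(1-(d/r)\,t\big)\,\mu(S).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hull}}

The next lemma provides what \cite{PR} call an unavoidable family.

\begin{lem}\label{lem:boxes}
Let $0<\alpha\le r$, let $x\in S$ have depth $\rho>0$, and put $t=\rho\wedge\alpha$. There are $2^d$ boxes in $S$, each of volume $(\alpha/(4d))^d(t/\alpha)^{(d+1)/2}$, such that every open ball of radius $\alpha$ containing $x$ contains one of them.
\end{lem}

\begin{proof}
Let $a\in A$ be nearest to $x$. Choose orthonormal coordinates in which $x=0$ and $a=(r-\rho)e_d$. Put
\[
w_1=\dots=w_{d-1}=\frac{\sqrt{\alpha t}}{4d},\qquad w_d=\frac{t}{4d},
\]
and for $\sigma\in\{-1,1\}^d$ let
\[
U_\sigma=\{z: w_i<\sigma_iz_i<2w_i\text{ for all }i\}.
\]
These boxes have the stated volume. Since $w_d\le w_i\le\sqrt{\alpha t}/(4d)$ for all $i$, every $z\in U_\sigma$ satisfies
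\begin{equation}\label{box}
\min_i|z_i|>w_d,\qquad \|z\|^2<4d\cdot\frac{\alpha t}{(4d)^2}=\alpha w_d .
\end{equation}

The boxes lie in $B(a,r)\subset S$. Indeed, $\alpha\le r$ and $4w_d\le\rho$, so
\[
\|z-a\|^2<\alpha w_d+4w_d(r-\rho)+(r-\rho)^2\le r\rho+\rho(r-\rho)+(r-\rho)^2=r^2 .
\]

Now let $B(y,\alpha)$ contain $x$, so that $\|y\|<\alpha$. Choose $\sigma$ with $\sigma_iy_i\ge0$ for all $i$. For $z\in U_\sigma$, \eqref{box} gives $\ip{z}{y}=\sum_i|z_i||y_i|\ge w_d\|y\|$. Using \eqref{box} again, together with $w_d\le\alpha$,
\[
\|z-y\|^2<w_d(\alpha-\|y\|)+\|y\|^2\le\alpha(\alpha-\|y\|)+\alpha\|y\|=\alpha^2 .
\]
Thus $U_\sigma\subset B(y,\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
By Lemma~\ref{lem:roll}, a point outside $S$ lies in an open ball of radius $r$ that misses $S$, and hence in such a ball of radius $\alpha$. So $C_\alpha(\cX_n)\subset S$.

If a point $x\in S$ of positive depth is not in $C_\alpha(\cX_n)$, then one of the boxes of Lemma~\ref{lem:boxes} contains no sample point. A union bound and $(1-u)^n\le e^{-nu}$ give
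\begin{equation}\label{point}
\P\big(x\notin C_\alpha(\cX_n)\big)\le h(\rho(x)),\qquad
h(t):=2^d\exp\Big(-N\big(1\wedge\tfrac t\alpha\big)^{(d+1)/2}\Big).
\end{equation}
This is trivially true at depth zero as well.

Lemma~\ref{lem:layer} says that the depth of a uniform point of $S$ is stochastically larger than a uniform variable on $[0,r/d]$. As $h$ is nonincreasing, Fubini's theorem and \eqref{point} yield
\[
\E\tilde p\ \le\ \frac dr\int_0^{r/d}h(t)\,{\rm d}t
\ \le\ 2^d\Big(e^{-N}+\frac dr\int_0^\infty e^{-N(t/\alpha)^{(d+1)/2}}\,{\rm d}t\Big).
\]
The last integral equals $\Gamma(1+\frac2{d+1})\,\alpha N^{-2/(d+1)}$, and $\Gamma\le1$ on $[1,2]$. This proves \eqref{hull1}.

Finally, let $S'=\{x\in S:\rho(x)\ge r/(2d)\}$. By Lemma~\ref{lem:layer}, $\mu(S\setminus S')\le\mu(S)/2$, so
\[
\big(\tilde p-\tfrac12\big)_+\le\frac{\mu(S'\setminus C_\alpha(\cX_n))}{\mu(S)} .
\]
By \eqref{point}, the right-hand side has mean at most $h(r/(2d))\le h(\alpha/(2d))$. This proves \eqref{hull2}.
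\end{proof}

\small
\begin{thebibliography}{99}

\bibitem[Arias-Castro et al.(2016)]{APR}
Arias-Castro, E., B. Pateiro-L\'opez, and A. Rodr\'iguez-Casal (2016).
Minimax estimation of the volume of a set with smooth boundary. arXiv:1605.01333.
Published as: Minimax estimation of the volume of a set under the rolling ball condition, {\em J. Amer. Statist. Assoc.} 114 (2019), 1162--1173.

\bibitem[Baldin(2017)]{Baldin}
Baldin, N. (2017). The wrapping hull and a unified framework for volume estimation. arXiv:1703.01658.

\bibitem[Baldin and Rei{\ss}(2016)]{BR}
Baldin, N. and M. Rei{\ss} (2016). Unbiased estimation of the volume of a convex body. {\em Stochastic Process. Appl.} 126, 3716--3732.

\bibitem[B\'ar\'any and Larman(1988)]{BL}
B\'ar\'any, I. and D. G. Larman (1988). Convex bodies, economic cap coverings, random polytopes. {\em Mathematika} 35, 274--291.

\bibitem[Bentley et al.(1978)]{BKST}
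Bentley, J. L., H. T. Kung, M. Schkolnick, and C. D. Thompson (1978). On the average number of maxima in a set of vectors and applications. {\em J. ACM} 25, 536--543.

\bibitem[Gayraud(1997)]{Gayraud}
Gayraud, G. (1997). Estimation of functionals of density support. {\em Math. Methods Statist.} 6, 26--46.

\bibitem[Har-Peled(2011)]{HarPeled}
Har-Peled, S. (2011). On the expected complexity of random convex hulls. arXiv:1111.5340.

\bibitem[Kneser(1951)]{Kneser}
Kneser, M. (1951). \"Uber den Rand von Parallelk\"orpern. {\em Math. Nachr.} 5, 241--251.

\bibitem[Korostelev and Tsybakov(1993)]{KT}
Korostelev, A. P. and A. B. Tsybakov (1993). {\em Minimax Theory of Image Reconstruction}. Lecture Notes in Statistics 82. Springer.

\bibitem[Mammen and Tsybakov(1995)]{MT}
Mammen, E. and A. B. Tsybakov (1995). Asymptotical minimax recovery of sets with smooth boundaries. {\em Ann. Statist.} 23, 502--524.

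\bibitem[Pateiro-L\'opez(2008)]{Pateiro}
Pateiro-L\'opez, B. (2008). {\em Set Estimation under Convexity Type Restrictions}. Ph.D. thesis, Universidade de Santiago de Compostela.

\bibitem[Pateiro-L\'opez and Rodr\'iguez-Casal(2013)]{PR}
Pateiro-L\'opez, B. and A. Rodr\'iguez-Casal (2013). Recovering the shape of a point cloud in the plane. {\em TEST} 22, 19--45.

\bibitem[Rodr\'iguez-Casal(2007)]{RC}
Rodr\'iguez-Casal, A. (2007). Set estimation under convexity type assumptions. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 43, 763--774.

\bibitem[Stach\'o(1976)]{Stacho}
Stach\'o, L. L. (1976). On the volume function of parallel sets. {\em Acta Sci. Math. (Szeged)} 38, 365--374.

\bibitem[Walther(1999)]{Walther}
Walther, G. (1999). On a generalization of Blaschke's rolling theorem and the smoothing of surfaces. {\em Math. Methods Appl. Sci.} 22, 301--316.

\end{thebibliography}

\end{document}
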